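\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\AdSch}{\textnormal{\textsc{AdSch}}}
\newcommand{\AdSub}{\textnormal{\textsc{AdSub}}}

\title{A Short Analysis of Weighted Ray Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{weighted ray search}, a searcher walks along $m$ rays with a common origin until it has collected hidden targets of a prescribed total weight. Angelopoulos and Panagiotou showed that if some optimal offline solution consists of $s<m$ targets, then an adaptive cyclic strategy, which does not know $s$, achieves the optimal competitive ratio for finding one target on $m-s+1$ rays. Their proof is an induction supported by delicate analytic estimates.

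We prove this guarantee, for the same strategy, in about a page. The inequality of arithmetic and geometric means bounds the last round of the search, term by term, by one round of the classical geometric strategy. The same argument covers $s=m$, where it improves the constant $3+2e$. Short proofs of the lower bounds are included, so no result from search theory is assumed.
\end{abstract}

\section{Introduction}

This paper concerns the following problem, due to Angelopoulos and Panagiotou~\cite{AP}. There are $m\ge2$ infinite rays, labeled $0,\dots,m-1$, that meet at an origin $O$. Ray $i$ holds a \emph{target} of weight $w_i\ge0$ at distance $d_i\ge1$ from $O$; an empty ray has $d_i=\infty$ and $w_i=0$. A searcher starts at $O$ and has to find targets of total weight at least $W$, where $0<W\le\sum_i w_i$. It is told only $m$ and $W$. We write $\mathcal I_m$ for the set of these instances.

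A deterministic \emph{strategy} $\Sigma$ proceeds by \emph{probes}. In each probe it chooses a ray and a depth, possibly infinite, on the basis of what it has seen so far. The searcher walks along the ray until it reaches that depth or a target, and then returns to $O$, unless it has collected weight $W$. The cost $c(\Sigma,I)$ is the distance walked on instance $I$, and is infinite if the search never succeeds. It is compared with the cost $\opt(I)$ of a searcher that knows $I$. The supremum of $c(\Sigma,I)/\opt(I)$ over $\mathcal I_m$ is the \emph{competitive ratio} of $\Sigma$.

\subsection{Contribution}

We give a short proof of the main theorem of~\cite{AP}, which describes the performance of the strategy \AdSch\ introduced there. Let $s_I$ be the largest number of targets in an optimal solution of $I$, let $u_I=\lceil W/\max_i w_i\rceil$, and put
\[
\phi(q)=1+2(q+1)\Big(1+\frac1q\Big)^q \quad (q\ge1), \qquad \phi(0)=3.
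\]

\begin{theorem}\label{thm:main}
Every $I\in\mathcal I_m$ satisfies
\[
c(\AdSch,I)\le
\begin{cases}
\phi(m-s_I)\cdot\opt(I) & \text{if } s_I<m,\\
(2+2e)\cdot\opt(I) & \text{if } s_I=m.
\end{cases}
\]
Conversely, given a strategy $\Sigma$, an integer $1\le s\le m$ and $\epsilon>0$, some $I\in\mathcal I_m$ with $s_I=u_I=s$ satisfies
\[
c(\Sigma,I)\ge
\begin{cases}
(\phi(m-s)-\epsilon)\cdot\opt(I) & \text{if } s<m,\\
(2-\epsilon)\cdot\opt(I) & \text{if } s=m.
\end{cases}
\]
\end{theorem}

This is Theorem~3 of~\cite{AP}, the strongest of its three theorems, with $2+2e$ in place of $3+2e$. A few more lines lower this constant to $1+e$; see Remark~\ref{rem:all}. The lower bound for $s<m$ is printed in~\cite{AP} without the $\epsilon$. It has to be read as a bound on the supremum, as above, because our proof shows that the upper bound is strict on every instance.

The other two theorems of~\cite{AP}, read in the same way, follow at once.

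\begin{corollary}\label{cor:others}
Theorem~\ref{thm:main} remains true with $u_I$ in place of $s_I$. Moreover, \AdSch\ has competitive ratio $\phi(m-1)$, and no strategy has a smaller one.
\end{corollary}

\subsection{Techniques and analysis}

As in~\cite{AP}, we fix a set $S$ of targets and bound the cost of finding all of them. The difficulty comes from the $q=m-|S|$ other rays. A discovery on one of them is of no use, and it makes the search depths grow faster. The analysis in~\cite{AP} expresses the cost through the lengths of the phases between discoveries, and bounds the resulting expression by induction on the number of discoveries in the last round (Lemma~12 there). The induction rests on a two-parameter inequality, which is reduced to the sign of a polynomial of degree five (Lemma~9). Earlier discoveries are handled through a concavity estimate for $\phi$ (Lemma~7 and Corollary~8), and the case $|S|=m$ is treated separately.

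We need none of these steps. We cut the execution just after the last unsuccessful probe on the ray of the final target, say of depth $x$. Apart from unsuccessful probes before the cut, each ray outside $S$ is probed at most once. The new observation is that \emph{the $i$-th of these probes has length at most $x(1+1/q)^i$, regardless of which of them find targets}. Each discovery enlarges the later growth factors but also skips one multiplication, and the AM--GM inequality shows that the second effect is at least as strong as the first. What remains is the geometric sum from the single-target problem.

The strategy, the passage to a fixed set $S$ and the attention to the last round are all taken from~\cite{AP}. So is the substance of our Lemma~\ref{lem:levels}: its two parts correspond to the telescoping sum in Lemma~10 of~\cite{AP} and to a consequence of Lemma~11 there. We prove both directly, without phases. The hard instances for the lower bounds are also essentially those of~\cite{AP}. For $s<m$, that paper appeals to the known bound for a single target. We instead give a direct proof, using a single-searcher form of the product potential of Kupavskii and Welzl~\cite{KW}.

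\subsection{Further related work}

The optimal ratio for a single target is $9$ on two rays~\cite{BN} and $\phi(m-1)$ on $m$ rays~\cite{Gal}; see also~\cite{BCR} and the book~\cite{AG}. For $s<m$ unweighted targets, with $s$ known to the searcher, the optimal ratio $\phi(m-s)$ was obtained in~\cite{ALP}. Search for several targets was studied against a weaker offline benchmark in~\cite{Kir,MOP}. We know of no analysis of \AdSch\ other than that of its authors. All our comparisons and statement numbers refer to the arXiv version of~\cite{AP}; we have not consulted the journal version.

\section{Notation \& $m$-ray search}\label{sec:prelim}

We identify a target with its ray. A searcher that knows the instance collects a nonempty set $S$ of targets by leaving the farthest one for last, at cost
\begin{equation}\label{eq:dS}
d_S=2\sum_{j\in S}d_j-\max_{j\in S}d_j\ \ge\ \sum_{j\in S}d_j .
\end{equation}
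Thus $\opt(I)$ is the minimum of $d_S$ over the sets of weight at least $W$, and $s_I$ is the largest size of a minimizer.

A probe is a \emph{hit} if it finds a target, and a \emph{miss} otherwise. Its \emph{length} is the distance from $O$ that it actually reaches. A ray is \emph{live} until there has been a hit on it.

For integers $q\ge1$ let $b_q=1+1/q$ and $h(q)=(q+1)b_q^q$. Set $b_0=\infty$ and $h(0)=1$, so that $\phi(q)=1+2h(q)$ for all $q\ge0$. Since $b_q^q$ increases with $q$, so does $\phi$, and
\begin{equation}\label{eq:nine}
\phi(q)\ge\phi(1)=9>2+2e\qquad(q\ge1).
\end{equation}
Summing a geometric series gives
\begin{equation}\label{eq:h}
h(q)=(q+1)+\sum_{i=1}^q b_q^i\qquad(q\ge0).
\end{equation}

This identity is the classical analysis for one target on $q+1$ rays, which are probed cyclically to depths $b_q,b_q^2,\dots$. If the last miss on the ray of the target has length $x$, then the probes up to that one have total length less than $(q+1)x$, and the $q$ misses that follow have lengths $xb_q,\dots,xb_q^q$. Our proof recovers these two terms for the adaptive strategy.

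\section{Strategies and the Overall Approach}\label{sec:strategy}

Algorithm~\ref{alg} is the strategy \AdSub\ of~\cite{AP}, written with a queue. It visits the live rays cyclically and stores the length of the latest miss in $D$. A probe that starts with $k$ live rays has depth $D\cdot b_{k-1}$, and we call $b_{k-1}$ its \emph{factor}. The strategy \AdSch\ runs \AdSub\ and stops as soon as it has collected weight $W$.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{The strategy \AdSub\ of Angelopoulos and Panagiotou}\label{alg}
$Q\leftarrow(0,1,\dots,m-1)$, \ $D\leftarrow1$\;
\While{$Q$ is not empty}{
 $k\leftarrow|Q|$\;
 remove the first ray $r$ from $Q$ and probe it to depth $D\cdot b_{k-1}$\;
 \If{the probe is a miss}{
  $D\leftarrow D\cdot b_{k-1}$, and append $r$ to $Q$\;
 }
}
\end{algorithm}

Every miss multiplies $D$ by at least $b_{m-1}>1$, and an infinite depth is used only when one ray is left. Hence \AdSub\ eventually finds every target at finite distance. The upper bounds all come from the next lemma, which is proved in Section~\ref{sec:analysis}.

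\begin{lemma}\label{lem:main}
Let $S$ be a nonempty set of targets at finite distances, and let $t$ be the one that \AdSub\ finds last. The distance $c_S$ walked until $t$ is found satisfies
\[
c_S<\phi(m-|S|)\,d_t+(2+2e)\sum_{j\in S\setminus\{t\}}d_j .
\]
\end{lemma}

For the lower bounds, call an instance \emph{$s$-uniform} if $W=s$, exactly $s$ rays hold a target of weight $1$, and the other rays are empty. Such an instance has $s_I=u_I=s$. In the next two proofs we run $\Sigma$ with some of the $s$ targets withheld, and write $a_i$ for the depth to which ray $i$ has been explored so far. This run agrees with the run on the full instance until the searcher reaches the position of a withheld target.

\begin{lemma}\label{lem:lower}
Let $1\le s<m$ and $\rho<\phi(m-s)$. Every strategy $\Sigma$ has $c(\Sigma,I)>\rho\cdot\opt(I)$ on some $s$-uniform instance $I$.
\end{lemma}

\begin{proof}
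Suppose not, and let $q=m-s\ge1$. Run $\Sigma$ with rays $0,\dots,q$ empty and with a target at distance $1$ on each of the other $s-1$ rays. The withheld target could lie at any distance $d\ge1$ on any ray $i\le q$, which gives $\opt=d+2(s-1)$. Therefore $a_0,\dots,a_q$ all tend to infinity, and as $q\ge1$, every probe has finite length.

Let $2T$ be the distance walked up to some return to $O$. Once $a_i\ge1$, letting $d$ decrease to $a_i$ yields $2T+a_i\le\rho\,(a_i+2(s-1))$. Fix $\lambda>0$ with $(\rho-1)/2<\lambda<h(q)$. From some time on we then have $T\le\lambda a_i$ for all $i\le q$, and so
\[
\Psi:=\prod_{i=0}^q\frac{T}{a_i}\le\lambda^{q+1}.
\]
A probe that changes none of $a_0,\dots,a_q$ does not decrease $\Psi$. A probe that raises one of them from $a_i$ to $vT$ raises $T$ to $(1+v)T$, and so multiplies $\Psi$ by
\[
(1+v)^{q+1}\frac{a_i}{vT}\ \ge\ \frac{(1+v)^{q+1}}{\lambda v}\ \ge\ \frac{h(q)}{\lambda}\ >\ 1 .
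\]
The middle inequality is AM--GM for $v$ and $q$ copies of $1/q$. There are infinitely many such probes, so $\Psi$ is unbounded, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extreme}
Let $\rho<2$. Every strategy $\Sigma$ has $c(\Sigma,I)>\rho\cdot\opt(I)$ on some $m$-uniform instance $I$.
\end{lemma}

\begin{proof}
Run $\Sigma$ with all targets withheld. Suppose that it starts a probe of infinite depth. Place a target at a large distance $L$ on that ray, and at distance $a_i+1$ on every other ray $i$. The searcher has to return from the far target, so $c(\Sigma,I)\ge2L$, while $\opt(I)=L+O(1)$ as $L\to\infty$.

Now suppose that all depths are finite. We may assume that $\sum_i a_i\to\infty$, since otherwise distant targets are never found. At a return to $O$, set $d_i=a_i+1$ for all $i$. The searcher has already paid at least $2\sum_i a_i\ge\opt(I)-2m$ and has found nothing. Hence $c(\Sigma,I)\ge2\,\opt(I)-2m$, and $\opt(I)$ can be made arbitrarily large.
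\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be an optimal solution with $|S|=s_I$. Then \AdSch\ stops at the latest when all of $S$ has been found. By Lemma~\ref{lem:main} and~\eqref{eq:dS},
\[
c(\AdSch,I)\le c_S<\max\{\phi(m-s_I),\,2+2e\}\cdot\opt(I).
\]
The maximum is $\phi(m-s_I)$ if $s_I<m$, by~\eqref{eq:nine}, and $2+2e$ if $s_I=m$. The lower bounds are Lemmas~\ref{lem:lower} and~\ref{lem:extreme}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
We have $s_I\ge u_I\ge1$, and $\max\{\phi(m-s),2+2e\}$ is nonincreasing in $s$. This gives both upper bounds. The lower bounds are contained in Theorem~\ref{thm:main}; for the competitive ratio, take $s=1$.
\end{proof}

\section{The competitive ratio of \AdSub}\label{sec:analysis}

It remains to prove Lemma~\ref{lem:main}. Give each ray $i$ a \emph{level} $y_i$, which equals $D$ while the ray is live and stays fixed afterwards. Levels never decrease and never exceed $D$.

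For $j\in S$, let $\tau_j$ be the moment just after the last miss on ray $j$, or the start of the search if there is no such miss. Let $x_j$ be the value of $D$ at $\tau_j$. This is either the length of a miss on ray $j$ or $1$, so $x_j\le d_j$. The probes after $\tau_j$ and before the hit on $j$ form the \emph{last round of $j$}. Because the order is cyclic, this round probes each of the other rays at most once, and it does not probe $j$.

\begin{lemma}\label{lem:levels}
At the start and after every probe,
\begin{enumerate}
\item[(a)] the misses made so far have total length $\sum_{i=0}^{m-1}y_i-m$;
\item[(b)] $y_j\le e\,x_j$ for every $j\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All levels start at $1$, and a hit changes none of them. A miss with $k$ live rays has length $\ell=Dk/(k-1)$, and it raises each of $k$ levels by $\ell-D=\ell/k$.

(b) Suppose that the last round of $j$ contains $p$ misses. If $p=0$, the final level of $j$ is $x_j$. Otherwise the misses are on $p$ distinct rays, and these rays and $j$ are live throughout the round. Each miss thus has factor at most $b_p$, and the final level of $j$ is at most $b_p^p\,x_j<e\,x_j$.
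\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $q=m-|S|$ and $S'=S\setminus\{t\}$. No ray of $S$ has a miss after $\tau_t$: this holds for $t$ by definition, and a ray of $S'$ would need a second probe in the last round of $t$. So the probes up to and including the hit on $t$ fall into three classes:
\begin{enumerate}
\item[(A)] the misses before $\tau_t$;
\item[(B)] all other probes on rays outside $S$;
\item[(C)] the hits on $S$.
\end{enumerate}

\emph{Class A.} Apply Lemma~\ref{lem:levels} at the moment $\tau_t$. Each of the $q+1$ rays outside $S'$ has level at most $x_t$, so this class has total length less than
\begin{equation}\label{eq:A}
(q+1)\,x_t+e\sum_{j\in S'}x_j .
\end{equation}

\emph{Class B.} Each ray outside $S$ contributes at most one probe: either a hit before $\tau_t$, or a probe in the last round of $t$. So the class has at most $q$ probes. Let $P$ be the $i$-th of them in order of time. We claim that
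\begin{equation}\label{eq:B}
P\text{ has length at most } x_t\,b_q^i .
\end{equation}
Let $f$ be the number of hits among the first $i-1$ probes of the class, so that $f<i\le q$. When $P$ starts, $q-f$ rays outside $S$ are live, and so is $t$. Hence $P$ and all earlier probes have factor at most $b_{q-f}$. Up to $\tau_t$ we have $D\le x_t$. After $\tau_t$, the value of $D$ changes only at misses of class~B, and $i-1-f$ of these precede $P$. Thus $P$ has length at most $x_t\,b_{q-f}^{\,i-f}$. Now AM--GM, applied to $i-f$ copies of $b_{q-f}$ and $f$ copies of $1$, gives
\[
b_{q-f}^{\,i-f}\le\Big(1+\frac1i\cdot\frac{i-f}{q-f}\Big)^{i}\le\Big(1+\frac1q\Big)^{i},
\]
where the last step uses $\frac{i-f}{q-f}\le\frac iq$, which holds because $i\le q$. This proves~\eqref{eq:B}.

By~\eqref{eq:A}, \eqref{eq:B} and~\eqref{eq:h}, classes A and B together have length less than $h(q)x_t+e\sum_{j\in S'}x_j$. Every probe is walked twice, except for the hit on $t$. Adding class~C, we get
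\begin{equation}\label{eq:total}
c_S<2h(q)\,x_t+2e\sum_{j\in S'}x_j+2\sum_{j\in S'}d_j+d_t .
\end{equation}
The lemma follows, since $x_j\le d_j$ for all $j\in S$.
\end{proof}

\begin{remark}\label{rem:all}
For $|S|=m$, using the exact value of $d_S$ improves $2+2e$ to $1+e$. Put
\[
X=x_t+2\sum_{j\in S'}x_j,\qquad \delta=\sum_{j\in S}(d_j-x_j).
\]
No ray of $S$ has a miss after $\tau_t$, so $x_j\le x_t$ for all $j\in S$. Hence $\max_{j\in S}d_j\le x_t+\delta$, and therefore $d_S\ge X+\delta$. As $2h(0)=2<e$, inequality~\eqref{eq:total} gives $c_S<eX+(X+2\delta)\le(1+e)\,d_S$.
\end{remark}

\section{Conclusion}

The guarantee for \AdSch\ follows from the geometric sum that governs the search for one target. Whether or not they hold targets, the $q$ rays outside an optimal solution are covered by the classical bound for $q+1$ rays. Each target of the solution other than the last adds at most $2+2e$ times its own distance.

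For $s_I=m$, the worst-case ratio of \AdSch\ lies between $2$ and $1+e$. We have not determined its exact value.

\end{document}
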